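\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}

\title{Deterministic loading of a high-finesse optical cavity without counting atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that an optical cavity can reduce an unknown
number of trapped atoms to exactly one, with no detection or feedback.
An atom is removed only after it absorbs a cavity photon emitted by
another atom. For a model that includes cavity loss, spontaneous
emission and unequal couplings, we prove that the last atom is never
removed and that the probability of a surplus falls exponentially with
the number of laser pulses, at any nonzero cooperativity. The result
extends to any target atom number. For published $^{87}$Rb cavity
parameters the error within the model is provably below $10^{-4}$ after
$15$ ms. With off-resonant excitation and background collisions
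included, we estimate an error of $8\times10^{-4}$.
\end{abstract}

\maketitle

Single atoms coupled to a high-finesse resonator serve as the memories,
photon sources and gates of quantum networks \cite{Reiserer2015}. Each
of these uses presumes that the resonator holds a known number of
atoms. Laser cooling supplies a random number, so the step that removes
this randomness limits the reliability of everything that follows.

The usual remedy is to count the atoms and then move them. Fortier
{\it et al.} \cite{Fortier2007} counted atoms in a magneto-optical trap
and carried them into a cavity on an optical conveyor \cite{Kuhr2001},
with an overall efficiency of $80\%$. Imaging and rearrangement of
optical tweezers have since provided ordered registers inside cavities
\cite{Liu2023,Hartung2024,Ye2026}, and in free space they have reached
defect rates of $0.3\%$ per site in thousand-atom arrays
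\cite{Lim2026}. Counting with the cavity itself, combined with adaptive
feedback, has prepared a single atom with $92(2)\%$ probability, and
$99\%$ is projected \cite{Peters2024}.

Other methods use interactions between the atoms in place of a
measurement. Tailored light-assisted collisions leave errors of several
percent \cite{Grunzweig2010,Jenkins2022}. Filters based on contact
interactions or the Pauli principle can be more accurate, but start
from a degenerate gas \cite{Rabl2003,Nikolopoulos2010,Serwane2011}.
Rydberg interactions can select one atom, or remove surplus atoms, from
a thermal sample
\cite{Saffman2002,Saffman2010,Beterov2011,Ebert2014,Cano2020}. The
method closest to ours is the recent one of Li {\it et al.}
\cite{Li2026}, who ionize surplus atoms one at a time, obtain
$74.8(3)\%$, and give conditions for reaching $99\%$. There the atom
that should survive is itself driven through the level from which atoms
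are removed. Decay and pulse errors therefore cause a loss in every
cycle, and repetition cannot bring the error to zero.

In this Letter, we present a loading method in which the last atom
cannot reach the level from which atoms are removed. Cavity loss,
spontaneous emission, unequal couplings and errors in pulse area then
affect only the speed, and the error tends to zero exponentially. This
also differs from standard unheralded cavity protocols, whose errors
scale as $C^{-1/2}$ or $C^{-1}$ in the cooperativity $C$
\cite{Kastoryano2011}. Several ingredients are known: cavity-stimulated
Raman emission \cite{Kuhn2002}, photon-mediated processes that move one
atom down a ladder and another up \cite{Masson2017,Davis2019}, and the
rule that one member of every interacting pair survives, which
underlies Ref.~\cite{Grunzweig2010} and leader election in distributed
computing \cite{Angluin2006}. Their combination into an atom number
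filter, and the bounds below, are new to our knowledge. We report no
experiment or simulation.

Consider $M\geq1$ atoms delivered to a cavity mode $a$, with $M$
unknown. Each atom has two ground states, $|r\rangle$ (ready) and
$|s\rangle$ (spent), and two excited states, $|e\rangle$ and
$|u\rangle$. A far-detuned drive laser lets an atom pass from
$|r\rangle$ to $|s\rangle$ by emitting a Raman photon into the cavity.
This photon can be absorbed on the $r\rightarrow e$ transition of
another atom. An auxiliary laser couples $|e\rangle$ to $|u\rangle$,
and the trapping light ionizes $|u\rangle$. In the rotating frame, with
$\hbar=1$, the Hamiltonian is $H=H_0+V+V^\dagger$, where
\begin{align}
V&=a^\dagger S,\qquad S=\sum_j\alpha_j|s\rangle\langle r|_j,\nonumber\\
H_0&=\Delta_c a^\dagger a+\sum_j\Big[\Delta_{ej}|e\rangle\langle e|_j
+\Delta_{uj}|u\rangle\langle u|_j
+\big(g_j a|e\rangle\langle r|_j+\Omega_j|u\rangle\langle e|_j
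+{\rm H.c.}\big)\Big].\label{H}
\end{align}
The couplings are complex. Couplings and detunings may differ between
atoms and may depend on time.

Dissipation is described by quantum jumps \cite{Dalibard1992}. Photons
leave the cavity at rate $2\kappa$. The state $|e\rangle$ decays to the
ground states at rate $2\gamma$. The state $|u\rangle$ decays at rate
$2\gamma_u$, with a fraction $b>0$ due to ionization and the remainder
going to lower levels. An atom in $|r\rangle$ scatters drive light into
free space at rate $2w_j$ and may end in any ground state, including
sublevels that do not appear in Eq.~(\ref{H}). This defines the model.
The off-resonant processes that it omits are estimated later.

The sequence consists of $R$ identical rounds. In each round both
lasers are applied for a time $\tau$. They are then switched off, the
remaining atoms are optically pumped to $|r\rangle$, and the cavity is
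left to empty. Let $m_R$ be the final atom number. Let $q_m$ be a lower
bound, valid whatever happened in earlier rounds, on the probability
that a round starting with $m$ atoms removes at least one. Our main
result is
\begin{equation}
P(m_R=0)=0,\qquad
P(m_R>1)\leq(1-\zeta)^R\prod_{m=3}^{M}\frac{q_m}{q_m-\zeta},
\label{main}
\end{equation}
for any $\zeta>0$ with $\zeta\leq q_2$ and $\zeta<q_m$ for
$3\leq m\leq M$. Furthermore, for square pulses and fixed nonzero
couplings, every $q_m$ can be taken positive, whatever the decay rates
and detunings. If all $q_m\geq q$, the choice $\zeta=q/2$ shows that
$R\geq(2/q)[M\ln2+\ln(1/\epsilon)]$ rounds leave exactly one atom with
probability at least $1-\epsilon$.

The first part of Eq.~(\ref{main}) follows from the operator
\begin{equation}
Q=a^\dagger a+N_e+N_u-N_s,\label{Q}
\end{equation}
where $N_x$ counts the trapped atoms in state $|x\rangle$. The
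Hamiltonian and the damping between jumps both commute with $Q$, and no
jump increases $Q$. A round starts with $Q=0$, so every trajectory
stays in the subspace $Q\leq0$ until the pumping begins. A state in
which all remaining atoms are in $|u\rangle$ has $Q\geq1$ and is never
populated. Hence at least one atom is always outside $|u\rangle$.
Pumping cannot put it there, because the auxiliary laser is then off.
Since only $|u\rangle$ is ionized, the trap is never emptied. The
argument involves only the photon number and the internal states, so it
also holds for quantized atomic motion at any temperature.

For the second part, define the increasing sequence $h_1=0$, $h_2=1$
and $h_m=h_{m-1}q_m/(q_m-\zeta)$ for $m\geq3$. After a round that
starts with $m\geq2$ atoms, the mean value of $h$ is at most
\begin{equation}
(1-q_m)h_m+q_mh_{m-1}\leq(1-\zeta)h_m.\label{drift}
\end{equation}
For $m=1$ it remains zero. Therefore
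$P(m_R>1)\leq\langle h_{m_R}\rangle\leq(1-\zeta)^Rh_M$, as claimed.

To see that $q_m$ can be taken positive, consider the evolution before
the first jump. Take the state with atom $j$ in $|s\rangle$, atom $k$
in $|u\rangle$, the others in $|r\rangle$ and the cavity empty. Its
amplitude at short times is
$(-it)^3\alpha_jg_k\Omega_k/6+O(t^4)$. The ionization rate is thus
positive during some interval of time, for each of the finitely many
subsets of two or more atoms. This completes the proof.

The speed of the method is set by the size of $q_m$, which we now bound
explicitly. Let the coefficients in Eq.~(\ref{H}) be continuous and
piecewise smooth in time, which allows for moving atoms, and let the
drive start from $\alpha_j(0)=0$. With sums running over the $m$ atoms
present, define
\begin{gather}
G_k=\gamma+i\Delta_{ek}+\frac{|\Omega_k|^2}{\gamma_u+i\Delta_{uk}},
\qquad
K_j=\kappa+i\Delta_c+\sum_{k\neq j}\frac{|g_k|^2}{G_k},\nonumber\\
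\xi_j=\frac{-i\alpha_j}{K_j},\qquad
\xi^e_{jk}=\frac{-ig_k\xi_j}{G_k},\qquad
\xi^u_{jk}=\frac{-i\Omega_k\xi^e_{jk}}{\gamma_u+i\Delta_{uk}}.
\label{xi}
\end{gather}
The second line lists the components of a vector $\xi$. In each
component atom $j$ is in $|s\rangle$, and one excitation resides in the
cavity or in level $e$ or $u$ of atom $k\neq j$. Also set
$w=\sum_jw_j$, $\sigma=\sum_j|\alpha_j|^2/K_j$ and
$\tilde c(t)=\exp[-\int_0^t(w+\sigma)\,dt']$. The probability $P_m$ of
removing at least one atom then obeys
\begin{equation}
\sqrt{P_m}\geq\sqrt{\tilde q_m}-\eta,\qquad
\tilde q_m=2b\gamma_u\int_0^\tau|\tilde c|^2
\sum_j\sum_{k\neq j}|\xi^u_{jk}|^2\,dt,\label{rate}
\end{equation}
where
\begin{equation}
\eta=\frac{2\Lambda^2}{\kappa\mu}
+\left[\frac{2}{\mu}\int_0^\tau|\tilde c|^2\,
\big\|\dot\xi+(W-w-\sigma)\xi\big\|^2dt\right]^{1/2}.\label{eta}
\end{equation}
Here $\mu=\min(\kappa,\gamma,\gamma_u)$,
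$\Lambda^2=\max_t\sum_j|\alpha_j|^2$ and
$W=\sum_jw_j|r\rangle\langle r|_j$. The quantity $\tilde q_m$ is what
adiabatic elimination would give for the first jump. The term $\eta$
bounds the error of that approximation, including the effect of
multiple excitations.

To prove Eq.~(\ref{rate}), we count only those rounds in which the
first jump is an ionization. Before the first jump the unnormalized
state obeys
\begin{equation}
\dot\psi=-(iH+D+W)\psi,\qquad
D=\kappa a^\dagger a+\gamma N_e+\gamma_uN_u.\label{nojump}
\end{equation}
It starts from the state $|0\rangle$ with all atoms in $|r\rangle$ and
no photons. Since $Q=0$, the number of excitations equals $n=N_s$.
Write $\psi=c|0\rangle+\phi+\chi$ for the parts with $n=0$, $n=1$ and
$n\geq2$. The operators $H_0$, $D$ and $W$ conserve $n$, and $V$ raises
it by one. We have $D\geq\mu$ for $n\geq1$. Define the seminorm
$\|f\|_D^2=2\int_0^\tau\langle f|D|f\rangle dt$. Equation
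(\ref{nojump}) gives $d\|\psi\|^2/dt\leq-2\langle\psi|D|\psi\rangle$,
so $\|\phi\|_D\leq\|\psi\|_D\leq1$.

We need two estimates. First, suppose that $f(0)=0$ and
$\dot f=-(iH'+D+W)f+\rho$, where $H'$ is Hermitian and $\rho$ has no
$n=0$ part. Integrating $d\|f\|^2/dt$ and using the Cauchy--Schwarz
inequality gives
$\|f\|_D^2\leq2\int|\langle f|\rho\rangle|dt
\leq\|f\|_D\|D^{-1}\rho\|_D$. Thus
\begin{equation}
\|f\|_D\leq\|D^{-1}\rho\|_D.\label{energy}
\end{equation}
Second, let $\theta$ be the largest norm, over the pulse, of
$D^{-1/2}VD^{-1/2}$ as a map from $n=1$ to $n=2$. On atomic states with
no spent atom, $\|S\|\leq\Lambda$. On states with one spent atom it
follows that $SS^\dagger\leq\Lambda^2$, and therefore
\begin{equation}
S^\dagger S=SS^\dagger+\sum_j|\alpha_j|^2
\big(|r\rangle\langle r|_j-|s\rangle\langle s|_j\big)\leq2\Lambda^2.
\end{equation}
The operator $S$ commutes with $D$. The remaining factor,
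$D^{-1/2}a^\dagger D^{-1/2}$, has squared norm $1/\kappa^2$ when the
excitation is a photon. When the excitation is atomic, with width
$d=\gamma$ or $\gamma_u$, the squared norm is $1/[d(d+\kappa)]$. These
three cases have orthogonal images, so
$\theta^2\leq2\Lambda^2/(\kappa\mu)$.

Now apply Eq.~(\ref{energy}) to $\chi$, with $H'$ the projection of $H$
onto $n\geq2$ and $\rho=-iV\phi$. This gives
$\|\chi\|_D\leq\theta\|\phi\|_D\leq\theta$. Next, substitution of
Eq.~(\ref{xi}) shows that $(iH_0+D)\xi=-iV|0\rangle$ and
$i\langle0|V^\dagger|\xi\rangle=\sigma$. The difference
$f=(c-\tilde c)|0\rangle+\phi-\tilde c\,\xi$ vanishes at $t=0$. By
these two identities it obeys an equation of the required form, with
$H'$ the projection of $H$ onto $n\leq1$ and
\begin{equation}
\rho=-iV^\dagger\chi_2-\tilde c\,\big[\dot\xi+(W-w-\sigma)\xi\big],
\end{equation}
where $\chi_2$ is the $n=2$ part of $\chi$. The first term contributes
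at most $\theta\|\chi\|_D\leq\theta^2$ to $\|D^{-1}\rho\|_D$. The
second contributes at most the square root in Eq.~(\ref{eta}). Hence
$\|f\|_D\leq\eta$. Finally, let $\|\cdot\|_I$ be the seminorm obtained
by replacing $D$ with $b\gamma_uN_u\leq D$. Then $P_m\geq\|\phi\|_I^2$
and $\tilde q_m=\|\tilde c\,\xi\|_I^2$, and the triangle inequality
gives Eq.~(\ref{rate}).

We apply these results to $^{87}$Rb in the cavity of
Ref.~\cite{Fortier2007}. Its parameters are
$(g_0,\kappa,\gamma)=2\pi(17,7,3)$ MHz, where our $\gamma$ is a half
width, and $C=g_0^2/\kappa\gamma\approx13.8$. With the quantization
axis along the cavity, we choose
\begin{gather*}
|r\rangle=|5S_{1/2},F=2,m_F=2\rangle,\qquad
|s\rangle=|5S_{1/2},1,1\rangle,\\
|e\rangle=|5P_{3/2},3,3\rangle,\qquad
|u\rangle=|5D_{5/2},4,4\rangle.
\end{gather*}
The cavity is resonant with the cycling transition. The drive is a
$\pi$-polarized side beam, tuned below the cavity by the hyperfine
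splitting $\omega_{\rm hf}=2\pi\times6.835$ GHz. The only resonant
Raman path from $|r\rangle$ runs through $|5P_{3/2},2,2\rangle$, whose
cavity coupling to $|s\rangle$ is $g_0/\sqrt2$ \cite{Steck}. The drive
therefore admixes a population $2\alpha^2/g_0^2$ of this level, and
slightly less of $|5P_{3/2},3,2\rangle$. We take the total admixture to
be $p=4\alpha^2/g_0^2$, so that $w_j=\gamma p$.

The auxiliary laser is $\sigma^+$ light at $776$ nm. If it is supplied
by a linearly polarized side beam, there is also a $\sigma^-$ coupling
out of $|e\rangle$ with one tenth of the line strength, which we
neglect. The ionization is provided by the $1064$ nm conveyor itself.
A depth of $1$ mK corresponds to $6.5\times10^5$ W/cm$^2$. Taking a
cross section of about $1.7\times10^{-17}$ cm$^2$ \cite{Duncan2001}
gives an ionization rate of $6\times10^7$ s$^{-1}$, against a radiative
rate of $4\times10^6$ s$^{-1}$. We accordingly use
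$\gamma_u=2\pi\times5$ MHz and $b=0.9$. Resonant transitions involving
other Zeeman sublevels or the second cavity polarization do not spoil
the protection. In Eq.~(\ref{Q}) one simply counts all $F=1$ atoms in
$N_s$, and includes all excited atoms and all cavity photons.

For a numerical example, let the atoms sit in separate wells at
antinodes of the mode, with arbitrary coupling phases and with the
light-shifted transitions on resonance. Take $\Omega=2\pi\times20$ MHz,
so that $G=2\pi\times83$ MHz. The drive pulse lasts $\tau=25~\mu$s,
including linear ramps of $t_0=2~\mu$s at each end, and peaks at
$\alpha=2\pi\times50$ kHz. The Raman rate $\Gamma=2\alpha^2/\kappa$
then peaks at $4.5\times10^3$ s$^{-1}$, and $x=\int\Gamma dt=0.10$.
With $y=(m-1)g_0^2/\kappa G=0.497(m-1)$, Eq.~(\ref{rate}) becomes
\begin{equation}
\tilde q_m=\frac{b\,(1-\gamma/G)\,y}{(1+y)[1+4(1+y)/C]}
\left\{1-\exp\left[-xm\left(\frac{1}{1+y}+\frac{4}{C}\right)\right]
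\right\}.
\end{equation}
This equals $0.035$, $0.058$, $0.073$, $0.083$ and $0.090$ for
$m=2,\ldots,6$. It peaks near $0.106$ and is $0.097$ at $m=30$.

To evaluate $\eta$ we use
$\mu\|\xi\|^2\leq\langle\xi|D|\xi\rangle={\rm Re}\,\sigma$, which
follows from the two identities for $\xi$ above. For $m\leq30$ we have
$\sigma\leq\Gamma$. The term $\dot\xi$ then contributes at most
$2\sqrt{\Gamma/t_0}/\mu<0.0051$, with all rates at their peak values.
Since $\int2\sigma|\tilde c|^2dt\leq1$, the rest of the square root
contributes at most $(w+\sigma)/\mu<0.0013$. Hence
$\eta\leq0.0064+2.4\times10^{-4}m$, and we may take
\begin{equation}
(q_2,q_3,q_4,q_5)=(0.032,\,0.054,\,0.068,\,0.078),\qquad
q_m=0.085\quad(6\leq m\leq30).
\end{equation}
With $\zeta=0.032$ this gives $h_M\leq1.61^M$ for $M\leq30$.

Suppose now that the conveyor delivers an uncounted Poissonian sample
with mean $10$. Independent losses in transit merely change this mean,
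and can be offset by loading more atoms. Averaging Eq.~(\ref{main})
over $M$, and counting $M=0$ and $M>30$ as failures, we find after
$R=500$ rounds
\begin{equation}
P(m_R\neq1)\leq e^{-10}+P(M>30)+e^{6.1}(0.968)^{500}<9\times10^{-5}.
\label{number}
\end{equation}
With $5~\mu$s allowed for each reset, the sequence takes $15$ ms. For
comparison, the transport in Ref.~\cite{Fortier2007} takes about
$330$ ms.

Equation (\ref{number}) is a bound for the model. In a real atom,
off-resonant processes can raise $Q$, and for these we have only
leading-order estimates. Three of them can remove a lone atom. First,
the two lasers excite $5D$ directly, with a two-photon detuning
$\omega_{\rm hf}$. For $p=3.5\times10^{-5}$ the rate is about
$2\gamma_up\,\Omega^2/\omega_{\rm hf}^2=0.019$ s$^{-1}$. Second,
inelastic scattering of the drive creates real $5P$ population at a
rate of about $2\gamma p^2$. At most a fraction
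$\gamma_u/(\gamma+\gamma_u)$ of it is ionized, giving $0.028$ s$^{-1}$.
Third, the drive can return a spent atom to $|r\rangle$ while its own
photon is still in the cavity. The doubled detuning and the required
spin flip reduce the return rate to about $2\gamma p/12$, giving
$\Gamma\gamma p/12\kappa=0.006$ s$^{-1}$. Over the effective drive time
of $11$ ms these add up to $6\times10^{-4}$. Background collisions add
$1.5\times10^{-4}$ for the $100$ s lifetime reported in
Ref.~\cite{Fortier2007}. The estimated total is $8\times10^{-4}$.

This estimate is more than two orders of magnitude below the error
measured in Ref.~\cite{Fortier2007}, and an order of magnitude below
the projections of Refs.~\cite{Peters2024,Li2026}. It remains to be
tested, and it presumes several technical conditions. The drive must be
spectrally clean, and the auxiliary beam must be well extinguished
during pumping. Recoil heating, of order $0.1$ mK over the sequence,
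must not cause loss. The atoms must also be localized well enough to
reach the nominal coupling, which the low count rates of
Ref.~\cite{Fortier2007} suggest was not the case there. Weaker coupling
requires more rounds and raises the off-resonant error accordingly.

The three off-resonant processes can themselves be forbidden by
symmetry. Take the quantization axis perpendicular to a cavity that
couples only through a $\pi$-polarized mode, and let the trap conserve
$m_F$. Let both lasers be $\sigma^+$ polarized, with
$|r\rangle=|5S_{1/2},1,1\rangle$ and $|s\rangle=|5S_{1/2},2,2\rangle$.
The auxiliary laser now couples $5P$ to $6S_{1/2}$, which is ionized by
light that cannot ionize $5P$. Define $Q$ as the photon number plus a
weight for each atom: $1-m_F$ in $5S$, $2-m_F$ in $5P$ and $3-m_F$ in
$6S$. Every laser and cavity coupling among these levels conserves $Q$,
at any detuning. Spontaneous emission lowers $m_F$ by at most one, so
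it never increases $Q$. Every $6S_{1/2}$ sublevel has $m_F\leq2$ and
hence a weight of at least one. Thus $P(m_R=0)=0$ holds with the
complete hyperfine structure of these three terms. A violation then
requires broken axial symmetry or excitation of other terms. We have
not estimated the speed of this variant.

There are two ways to prepare $N>1$ atoms. The conveyor can bring $N$
separate samples into the illuminated region in turn. This leaves one
atom in each, with a model error at most $N$ times that of a single
sample. Alternatively, the threshold can be built into the atom. Insert
levels $|r_1\rangle,\ldots,|r_{N-1}\rangle$ between $|r\rangle$ and
$|e\rangle$, such that each upward step absorbs one cavity photon and
all decays lead downward. In $Q$, give $|r_i\rangle$ weight $i$, and
give $|e\rangle$ and $|u\rangle$ weight $N$. As before, $Q\leq0$. An
atom in $|u\rangle$ must now be accompanied by at least $N$ spent
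atoms, so a sample with $M\geq N$ never falls below $N$.

For $m>N$ and constant nonzero couplings, consider a state with $N$
specified atoms in $|s\rangle$, another in $|u\rangle$ and the rest in
$|r\rangle$. It first appears at order $t^{2N+1}$ in the evolution
before any jump. Every path of that order contributes the same product
of couplings times a positive number, so the paths cannot cancel and
$q_m$ can be taken positive. Equation (\ref{drift}), started from
$h_N=0$ and $h_{N+1}=1$, then shows that $P(m_R\neq N)$ falls
exponentially with $R$. This second construction is a result about the
model, and we do not propose a specific atom for it.

In conclusion, we have shown that photon exchange in a lossy cavity can
fix the number of trapped atoms without measuring it. A conservation
law protects the atoms that should remain, so within the model the
loading error can be made arbitrarily small at any cooperativity. For
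an existing rubidium cavity design, we estimate that single atoms can
be loaded in this way with an error below $10^{-3}$.

\end{document}
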